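\documentclass{tac}
\usepackage[all]{xy}
\usepackage{amsfonts,amsmath,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\bbk}{\mathbb K}
\newcommand{\bbl}{\mathbb L}
\newcommand{\bbm}{\mathbb M}
\newcommand{\BO}{\mathbf{BO}}
\newcommand{\op}{^{\textnormal{op}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\Mnd}{Mnd}
\DeclareMathOperator{\Alg}{Alg}

\begin{document}

\title[The 2-category of monads as a free completion]{Why is the
  2-category of monads a free completion?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}
\copyrightyear{2026}

\maketitle

\begin{abstract}
Lack and Miranda proved that the 2-functor $\Mnd(\ck)\to\EM(\ck)$,
viewed as a category enriched in identity-on-objects functors, is the
free completion of the 2-category $\ck$ under enhanced Eilenberg-Moore
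objects. We give a direct proof from the definitions and Beck's
monadicity theorem. It uses no presheaves, no general theory of free
completions, and no prior knowledge of the universal property of
$\EM(\ck)$. The same argument gives the free completion of any category
enriched in identity-on-objects functors.
\end{abstract}

\section{Introduction}

The monads in a 2-category $\ck$ are the objects of two well-known
2-categories. The older is Street's $\Mnd(\ck)$ \cite{ftm}. The other,
$\EM(\ck)$, is due to Lack and Street \cite{ftm2}, who obtained it by
freely adjoining Eilenberg-Moore objects to $\ck$. The two differ only
in their 2-cells, and are joined by a 2-functor $\Mnd(\ck)\to\EM(\ck)$.

Lack and Miranda \cite{LM} found a universal property which accounts for
both. They view this 2-functor as a single category enriched in the
category $\BO$ of identity-on-objects functors, and prove that it is the
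free completion of $\ck$ under certain $\BO$-enriched limits, the
\emph{enhanced Eilenberg-Moore objects}.

Their proof, the only one we know of, dualizes the problem and then uses
the theorem that a free cocompletion is the closure of the
representables in a presheaf category \cite[Theorem~5.35]{Kelly-book}.
It therefore needs descriptions of $\BO$-enriched presheaves, of the
homs between them, and of their enhanced Kleisli objects. The closure is
shown to be reached in one step, and is then identified with the help of
the calculation in \cite{ftm2}. This is a good way to discover the
completion. But once the answer is known, can its universal property
simply be checked?

It can, by reading the definition of a morphism of monads
$(B,s)\to(A,t)$ when one of the two monads is trivial. Taking $t$
trivial shows that each monad is its own Eilenberg-Moore object, and
lists the cells from a monad to a trivial one. From this list it follows
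that transformations extend uniquely and, by Beck's monadicity theorem,
that all further Eilenberg-Moore objects reduce to those already found.
Taking $s$ trivial shows that the formation of Eilenberg-Moore objects
is a right adjoint, and this extends functors with no functoriality
left to verify.

Beck's theorem for ordinary categories is the only substantial result
that we quote. From \cite{ftm,ftm2,LM} we take just the structures
needed to state the theorem. In particular the universal property of
$\EM(\ck)$ is a consequence of the proof. The argument also applies to
an arbitrary $\BO$-category, whereas the theorem of \cite{LM} concerns
those which come from a 2-category.

Several steps have known 2-categorical counterparts. The description of
Eilenberg-Moore objects by a right adjoint is from \cite{ftm,ftm2}. The
loose part of Proposition~\ref{prop:basic} is in \cite{ftm2}, and the
monad constructed in Proposition~\ref{prop:complete} is the wreath
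product of that paper. The identification of iterated algebras with
algebras for a composite monad goes back to Beck \cite{Beck} for
distributive laws, and is proved for weak wreaths in B\"ohm's equational
treatment \cite{Bohm}. Using the monadicity theorem to compose suitable
monadic functors is also a classical device
\cite[Section~3.5]{BarrWells}. Our contribution is to make these ideas
into a short, complete proof of the enriched theorem.

Section~\ref{sect:algebras} recalls the enriched notions and proves a
lemma on iterated algebras. In Section~\ref{sect:monads} we describe the
$\BO$-category of monads and find its Eilenberg-Moore objects. The
universal property is proved in Section~\ref{sect:free}, where the
result of Lack and Miranda appears as Theorem~\ref{thm:EM}.

\section{$\BO$-enriched Eilenberg-Moore objects}\label{sect:algebras}

\subsection{$\BO$-enriched categories}

As in \cite{LM}, a \emph{$\BO$-category} $\bbk$ amounts to a 2-functor
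$E\colon\ck_t\to\ck_\ell$ which is the identity on objects and 1-cells.
There are thus two \emph{kinds} of 2-cell: the \emph{tight} ones in
$\ck_t$ and the \emph{loose} ones in $\ck_\ell$. We do not assume that
$E$ is injective on 2-cells. To treat the two kinds together we put
$E\alpha=\alpha$ when $\alpha$ is loose. By a \emph{cell} of $\bbk(A,B)$
we mean a 1-cell $A\to B$, or a 2-cell of either kind between such
1-cells. Horizontal composition is written as juxtaposition, and
vertical composition with a dot. A 2-category $\ck$ gives the
$\BO$-category $\id_*\ck$ in which $E$ is the identity of $\ck$.

A \emph{$\BO$-functor} $\bbk\to\bbl$ is a pair of 2-functors
$\ck_t\to\cl_t$ and $\ck_\ell\to\cl_\ell$ commuting with $E$. These are
the objects of the enriched functor category $[\bbk,\bbl]$, formed in a
larger universe if need be. Its 1-cells $G\to H$, the
\emph{transformations}, are the families of 1-cells
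$\theta_A\colon GA\to HA$ such that
\begin{equation}\label{eq:natural}
  Hc\,\theta_A=\theta_B\,Gc
\end{equation}
for every cell $c$ of $\bbk(A,B)$. Its 2-cells of either kind, the
\emph{modifications}, are the families of 2-cells of that kind which
satisfy the same equation for every 1-cell $c$.

\subsection{Algebras}

A \emph{loose monad} $(A,t)$ in $\bbk$ is a monad in $\ck_\ell$. We
write $\eta$ and $\mu$ for the unit and multiplication of any monad. A
\emph{$t$-algebra} with domain $X$ is a 1-cell $x\colon X\to A$ with a
loose $\xi\colon tx\to x$ such that $\xi\cdot\eta x=1$ and
$\xi\cdot\mu x=\xi\cdot t\xi$. A tight or loose \emph{morphism}
$(x,\xi)\to(y,\zeta)$ is a 2-cell $\alpha\colon x\to y$ of that kind
with $E\alpha\cdot\xi=\zeta\cdot t(E\alpha)$. The algebras and their
morphisms form an object $\Alg(X,t)$ of $\BO$.

\begin{definition}\label{defn:universal}
A $t$-algebra $(u,\xi)$ with domain $P$ is \emph{universal}, and
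exhibits $P$ as an \emph{enhanced Eilenberg-Moore object}, if for each
$X$ the map
\[ \bbk(X,P)\to\Alg(X,t),\qquad x\mapsto(ux,\xi x),\quad
   \alpha\mapsto u\alpha \]
is invertible in $\BO$. We call a $\BO$-category \emph{EM-complete} if
every loose monad has a universal algebra, and a $\BO$-functor
\emph{continuous} if it preserves universal algebras.
\end{definition}

\begin{remark}
This is the weighted limit of \cite[Section~4.4]{LM}, written out. The
weight used there is the usual one for Eilenberg-Moore objects
\cite{Street-limits}, with only identities made tight. Its cones and
their loose morphisms are therefore the usual ones, namely algebras and
their loose morphisms. The legs of the cone $(x,\xi)$ are
$x,tx,t^2x,\ldots$, and a tight morphism of cones is a loose one $\rho$
together with tight liftings $\alpha_i$ of its components $t^i\rho$,
subject to $\alpha_{i+1}=t\alpha_i$. This is just a tight lifting
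$\alpha_0$ of $\rho$.
\end{remark}

If $(u,\xi)$ is universal then $u$ has a left adjoint in $\ck_\ell$, by
the usual argument \cite{ftm}. There is a unique $l\colon A\to P$ with
$(ul,\xi l)=(t,\mu)$, and a unique loose $\epsilon\colon lu\to1$ with
$u\epsilon=\xi$. The triangle equations for $\eta$ and $\epsilon$ follow
from $\xi\cdot\eta u=1$ and $\mu\cdot t\eta=1$.

\subsection{Iterated algebras}

We use Beck's theorem in its strict form
\cite[Section~VI.7, Theorem~1]{CWM}. It says that the comparison functor
of a right adjoint $U$ is an isomorphism if and only if, for every
parallel pair $a,b$, each split coequalizer of $Ua,Ub$ lifts to a unique
arrow out of the codomain of $a$ and $b$, and this arrow is a
coequalizer of $a,b$.

\begin{lemma}\label{lem:iterate}
Let $(u\colon P\to A,\xi)$ be a universal $t$-algebra in $\bbk$, and let
$l\dashv u$ in $\ck_\ell$ with counit $\epsilon$. Let $m$ be a loose
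monad on $P$ such that $um=ku$ for some 1-cell $k\colon A\to A$, and let
$uml$ be the induced monad on $A$. Then for each $X$ the comparison
\[ \Gamma\colon\Alg(X,m)\to\Alg(X,uml),\qquad
   (x,\sigma)\mapsto(ux,\,u\sigma\cdot um\epsilon x),\quad
   \alpha\mapsto u\alpha \]
is invertible. An $m$-algebra is universal if and only if its image
under $\Gamma$ is so.
\end{lemma}

\begin{proof}
The loose part of $\Gamma$ is the comparison functor of the composite
right adjoint
\[ \xymatrix{
   \Alg(X,m)_\ell \ar[r]^-{V} & \ck_\ell(X,P) \ar[r]^-{U} &
   \ck_\ell(X,A), } \]
where $V$ is forgetful and $U$ is composition with $u$. By universality,
$U$ satisfies Beck's condition. So a split coequalizer $e$ of $UVa,UVb$
lifts uniquely along $U$, to a coequalizer $q$ of $Va,Vb$. Since
$U(m^iq)=k^ie$ is again a split coequalizer, $m^iq$ is a coequalizer of
$m^iVa,m^iVb$ for $i=1,2$. Hence there is a unique action of $m$ on the
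codomain of $q$ which is compatible with $q$. It satisfies the algebra
laws because $q$ and $m^2q$ are epimorphisms, and $q$ is then a
coequalizer of algebras because $mq$ is an epimorphism. Thus $UV$
satisfies Beck's condition, and the loose part of $\Gamma$ is
invertible.

Now let $\beta\colon\Gamma(x,\sigma)\to\Gamma(y,\tau)$ be tight. We have
$E\beta=u\rho$ for a loose morphism $\rho$ of $m$-algebras. In
particular $\beta$ is a tight morphism of $t$-algebras
$(ux,\xi x)\to(uy,\xi y)$, so $\beta=u\alpha$ for a unique tight
$\alpha\colon x\to y$. From $u(E\alpha)=u\rho$ we get $E\alpha=\rho$, so
$\alpha$ is a morphism of $m$-algebras. Thus $\Gamma$ is invertible. The
last assertion follows because $\Gamma$ commutes with precomposition.
\end{proof}

\begin{remark}
The hypothesis $um=ku$ cannot be omitted. Torsion-free abelian groups
are monadic over abelian groups, and these over sets, but the composite
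is not monadic.
\end{remark}

\section{The $\BO$-category of monads}\label{sect:monads}

\subsection{Monads and their morphisms}

Let $(B,s)$ be a loose monad in $\bbk$, and let $f,g,h\colon B\to A$.
For loose 2-cells $\rho\colon f\to gs$, $\sigma\colon g\to hs$, and
$\alpha\colon f\to g$, put
\[ \sigma\bullet\rho=h\mu\cdot\sigma s\cdot\rho,\qquad
   \alpha^\flat=g\eta\cdot\alpha. \]
Thus $\bullet$ is Kleisli composition, with identities $f\eta$. For
$\beta\colon g\to h$ also loose, the unit laws give
\begin{equation}\label{eq:flat}
  \sigma\bullet\alpha^\flat=\sigma\cdot\alpha,\qquad
  \beta^\flat\bullet\rho=\beta s\cdot\rho .
\end{equation}

The objects of the $\BO$-category $\bbm=\bbm(\bbk)$ are the loose monads
in $\bbk$. Throughout, $S$ stands for $(B,s)$ and $T$ for $(A,t)$.
\begin{itemize}
\item A 1-cell $(f,\phi)\colon S\to T$ is a 1-cell $f\colon B\to A$ with
  a loose $\phi\colon tf\to fs$ such that
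  \begin{equation}\label{eq:one}
    \phi\cdot\eta f=f\eta,\qquad \phi\cdot\mu f=\phi\bullet t\phi .
  \end{equation}
\item A loose 2-cell $(f,\phi)\to(g,\psi)$ is a loose
  $\rho\colon f\to gs$ such that
  \begin{equation}\label{eq:two}
    \rho\bullet\phi=\psi\bullet t\rho .
  \end{equation}
\item A tight 2-cell $(f,\phi)\to(g,\psi)$ is a tight
  $\alpha\colon f\to g$ such that $(E\alpha)^\flat$ satisfies
  \eqref{eq:two}. Its loose image is $(E\alpha)^\flat$.
\end{itemize}
Tight 2-cells compose as in $\ck_t$. Loose ones compose vertically by
$\bullet$, and the remaining operations are
\begin{equation}\label{eq:whisker}
  (h,\chi)(f,\phi)=(hf,\,h\phi\cdot\chi f),\qquad
  (h,\chi)\rho=h\rho,\qquad
  \rho(k,\kappa)=g\kappa\cdot\rho k .
\end{equation}

These are the standard formulas, so there are no new axioms to check.
The loose part of $\bbm$ is $\EM(\ck_\ell)$, with its 2-cells in the
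reduced form of \cite{ftm2}; see also \cite{Bohm,Fairbanks} for
equational accounts. By \eqref{eq:flat}, the condition on a tight 2-cell
is Street's equation $(E\alpha)s\cdot\phi=\psi\cdot t(E\alpha)$. So the
tight part of $\bbm$ is the pullback
$\ck_t\times_{\ck_\ell}\Mnd(\ck_\ell)$, and it maps to the loose part
through $\Mnd(\ck_\ell)\to\EM(\ck_\ell)$. In particular,
$\bbm(\id_*\ck)$ is $\Mnd(\ck)\to\EM(\ck)$.

The identity monads give a fully faithful $\BO$-functor
$J\colon\bbk\to\bbm(\bbk)$. Applying a $\BO$-functor
$F\colon\bbk\to\bbl$ to all the data gives a $\BO$-functor
$\bbm(F)\colon\bbm(\bbk)\to\bbm(\bbl)$ with $\bbm(F)J=JF$.

\subsection{Cells into a trivial monad}

When $t$ is the identity monad, \eqref{eq:one} says just that
$\phi=f\eta$, and \eqref{eq:two} always holds. So the cells of
$\bbm(S,JA)$ are given by arbitrary 1-cells $f\colon B\to A$, arbitrary
tight $\alpha\colon f\to g$, and arbitrary loose $\rho\colon f\to gs$.
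In particular, $1_B$ and the identity $s\to 1_Bs$ give a 1-cell and a
loose 2-cell
\[ u_S=(1_B,\eta)\colon S\to JB,\qquad \xi_S\colon(Js)u_S\to u_S . \]
Every cell of $\bbm(S,JA)$ is built from these two and the image of $J$.
Indeed the cells given by $f$, $\alpha$, and $\rho$ are respectively
\begin{equation}\label{eq:generate}
  (Jf)u_S,\qquad (J\alpha)u_S,\qquad
  (Jg)\xi_S\bullet(J\rho)u_S ,
\end{equation}
the last of these being $1_{gs}\bullet\rho^\flat=\rho$ by
\eqref{eq:whisker} and \eqref{eq:flat}.

\subsection{Eilenberg-Moore objects}

\begin{proposition}\label{prop:basic}
For each $T=(A,t)$, the pair $(u_T,\xi_T)$ is a universal $Jt$-algebra
in $\bbm$.
\end{proposition}

\begin{proof}
By \eqref{eq:whisker}, the monad $Jt$ acts on $\bbm(S,JA)$ by
composition with $t$, and its unit and multiplication at $f$ are
$(\eta f)^\flat$ and $(\mu f)^\flat$. An action on $f$ is therefore a
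loose $\phi\colon tf\to fs$, and by \eqref{eq:flat} the algebra laws are
\eqref{eq:one}. The condition on a morphism of either kind is that its
loose image satisfy \eqref{eq:two}. Thus $\bbm(S,T)$ and $\Alg(S,Jt)$
consist of the same data. By \eqref{eq:whisker} again, this
identification sends a 1-cell $p$ to $(u_Tp,\xi_Tp)$ and a 2-cell $c$ to
$u_Tc$. Taking $p=1_T$ shows that $(u_T,\xi_T)$ is an algebra, and the
identification says that it is universal.
\end{proof}

\begin{proposition}\label{prop:complete}
The $\BO$-category $\bbm$ is EM-complete. A $\BO$-functor
$H\colon\bbm\to\bbl$ is continuous as soon as each $(Hu_T,H\xi_T)$ is
universal.
\end{proposition}

\begin{proof}
Let $m$ be a loose monad on $T$, and take a left adjoint $l$ of $u_T$.
By \eqref{eq:generate}, the 1-cell $u_Tm\colon T\to JA$ has the form
$(Jk)u_T$, so Lemma~\ref{lem:iterate} applies. Since $J$ is fully
faithful, the monad $u_Tml$ on $JA$ is $Jn$ for a loose monad $N=(A,n)$
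in $\bbk$. Then $(v,\sigma)=\Gamma^{-1}(u_N,\xi_N)$ is a universal
$m$-algebra.

Under the hypothesis on $H$, the lemma applies equally to the images of
these data in $\bbl$. The formula for $\Gamma$ gives
$\Gamma(Hv,H\sigma)=(Hu_N,H\xi_N)$, which is universal, and so
$(Hv,H\sigma)$ is universal. Any other universal $m$-algebra differs
from $(v,\sigma)$ by an isomorphism, and so is preserved too.
\end{proof}

\section{The free completion}\label{sect:free}

\subsection{Extending transformations}

\begin{proposition}\label{prop:ff}
Let $G,H\colon\bbm\to\bbl$ be $\BO$-functors, with $H$ continuous. Then
the restriction map $[\bbm,\bbl](G,H)\to[\bbk,\bbl](GJ,HJ)$ is
invertible in $\BO$.
\end{proposition}

\begin{proof}
Let $\theta\colon GJ\to HJ$ be a transformation. By naturality,
$(\theta_A\,Gu_T,\theta_A\,G\xi_T)$ is an $HJt$-algebra. Since
$(Hu_T,H\xi_T)$ is universal, there is a unique
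$\bar\theta_T\colon GT\to HT$ with
\begin{equation}\label{eq:extend}
  Hu_T\,\bar\theta_T=\theta_A\,Gu_T,\qquad
  H\xi_T\,\bar\theta_T=\theta_A\,G\xi_T .
\end{equation}
Any extension of $\theta$ must satisfy these equations, and
$\bar\theta_{JA}=\theta_A$ because $u_{JA}$ is an identity. It remains
to show that $\bar\theta$ is natural.

The cells for which $\bar\theta$ satisfies \eqref{eq:natural} are closed
under composition, and include each $u_S$, each $\xi_S$, and the image
of $J$. By \eqref{eq:generate} they include all cells of each
$\bbm(S,JA)$. So for any cell $c$ of $\bbm(S,T)$ we have
\[ Hu_T\,(Hc\,\bar\theta_S)=\theta_A\,G(u_Tc)
   =Hu_T\,(\bar\theta_T\,Gc), \]
and if $c$ is a 1-cell the same holds with $\xi_T$ in place of $u_T$.
Universality now gives $Hc\,\bar\theta_S=\bar\theta_T\,Gc$, first for
1-cells, and then for 2-cells of either kind, the two sides being by
then parallel.

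Next let $\gamma\colon\theta\to\theta'$ be a tight or loose
modification. By interchange and the equation
$\gamma_A\,GJt=HJt\,\gamma_A$, the 2-cell $\gamma_A\,Gu_T$ is a morphism
between the algebras which define $\bar\theta_T$ and $\bar\theta'_T$. So
there is a unique $\bar\gamma_T\colon\bar\theta_T\to\bar\theta'_T$ of
the same kind with $Hu_T\,\bar\gamma_T=\gamma_A\,Gu_T$. Again this
equation is forced, and $\bar\gamma_{JA}=\gamma_A$. For a 1-cell
$p=(f,\phi)\colon S\to T$ we have $u_Tp=(Jf)u_S$, and hence
\[ Hu_T\,Hp\,\bar\gamma_S=HJf\,\gamma_B\,Gu_S=\gamma_A\,G(u_Tp)
   =Hu_T\,\bar\gamma_T\,Gp . \]
By universality we may cancel $Hu_T$, and so $\bar\gamma$ is a
modification.
\end{proof}

\subsection{The universal property}

Write $[\bbm,\bbl]_c$ for the full sub-$\BO$-category of $[\bbm,\bbl]$
consisting of the continuous $\BO$-functors. We need three elementary
facts about enriched functors \cite[Sections~1.11 and~3.2]{Kelly-book}.
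A fully faithful, essentially surjective one is an equivalence. A
functor $J\colon\mathbb A\to\mathbb B$ has a right adjoint if each
$\mathbb B(J-,T)$ is representable, and the unit is invertible if $J$ is
fully faithful. Finally, right adjoints preserve weighted limits.

\begin{theorem}\label{thm:general}
For any $\BO$-category $\bbk$, the $\BO$-functor
$J\colon\bbk\to\bbm(\bbk)$ is a free completion under enhanced
Eilenberg-Moore objects. That is, $\bbm(\bbk)$ is EM-complete, and for
every EM-complete $\bbl$ restriction along $J$ is an equivalence of
$\BO$-categories
\[ [\bbm(\bbk),\bbl]_c\simeq[\bbk,\bbl]. \]
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:complete} and~\ref{prop:ff}, only essential
surjectivity remains.

When $s$ is the identity monad, \eqref{eq:one} and \eqref{eq:two} are
the axioms for $t$-algebras and their morphisms, so that
$\bbm(\bbl)(JX,T)=\Alg(X,t)$. A universal $t$-algebra in $\bbl$ is thus
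a 1-cell $JP\to T$, and by \eqref{eq:whisker} composition with it is the
isomorphism $\bbl(X,P)\cong\bbm(\bbl)(JX,T)$ of
Definition~\ref{defn:universal}. Hence $J\colon\bbl\to\bbm(\bbl)$ has a
right adjoint $R$, and $RJ\cong1$.

Given $F\colon\bbk\to\bbl$, let $\bar F$ be the composite
\[ \xymatrix@C3pc{
   \bbm(\bbk) \ar[r]^-{\bbm(F)} & \bbm(\bbl) \ar[r]^-{R} & \bbl. } \]
Then $\bar FJ=RJF\cong F$. Moreover $\bbm(F)$ sends $(u_T,\xi_T)$ to the
corresponding algebra for the monad $(FA,Ft)$. This is universal by
Proposition~\ref{prop:basic}, and remains so after applying the right
adjoint $R$. So $\bar F$ is continuous by
Proposition~\ref{prop:complete}.
\end{proof}

This universal property determines $\bbm(\bbk)$ up to equivalence, and
is the one which \cite[Theorem~5.35]{Kelly-book} supplies, in dual form,
for the construction used in \cite{LM}. Taking $\bbk=\id_*\ck$, we
obtain the theorem of Lack and Miranda.

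\begin{theorem}\label{thm:EM}
For every 2-category $\ck$, the $\BO$-category $\Mnd(\ck)\to\EM(\ck)$ is
the free completion of $\id_*\ck$ under enhanced Eilenberg-Moore objects
of loose monads.
\end{theorem}

Their theorem on enhanced Kleisli objects is the same statement for
$\ck\op$, with 1-cells reversed.

We end by recovering the theorem of Lack and Street \cite{ftm2}. An
enhanced Eilenberg-Moore object is in particular an ordinary one in the
loose 2-category, so $\EM(\ck)$ has Eilenberg-Moore objects. If a
2-category $\cl$ has them, then $\id_*\cl$ is EM-complete. A
$\BO$-functor $\bbm(\id_*\ck)\to\id_*\cl$ is the same thing as a
2-functor $\EM(\ck)\to\cl$, and is continuous just when that 2-functor
preserves Eilenberg-Moore objects. Transformations and modifications
correspond in the same way. For these targets, therefore,
Theorem~\ref{thm:EM} says that $\EM(\ck)$ is the free completion of
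$\ck$ under Eilenberg-Moore objects.

\end{document}
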